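\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{cex}{Counterexample}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Sl}{\mathcal{S}_\lambda}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\half}{\tfrac12}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Sharp weighted regularity of Fourier integral operators]{Sharp weighted regularity of Fourier integral operators with smooth and rough amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the orders $m$ for which Fourier integral operators with amplitudes in $S^m_{\varrho,\delta}$ or $L^\infty S^m_\varrho$ are bounded on $L^p_w$ for all $w\in A_{p/r}\cap RH_{(s/p)'}$. When the frequency Hessian of the phase has rank $n-1$, we obtain a necessary and sufficient condition for all $\varrho,\delta\in[0,1]$ and all $1\le r<p<s\le\infty$, and it is the same for every phase. For the full Muckenhoupt class the critical order is $-n+(n-1)\min(\varrho,\frac12)$. This improves the weighted theorem of Dos Santos Ferreira and Staubach for every $0<\varrho<1$, and it holds for rough phases with no non-degeneracy assumption. We also give sharp results for phases of lower rank.
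\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction and main results}

Let $n\ge2$. We consider the Fourier integral operators
\[
T_{a,\varphi}f(x)=\int_{\R^n}e^{i\varphi(x,\xi)}a(x,\xi)\widehat f(\xi)\dd\xi ,
\]
where the phase $\varphi$ is homogeneous of degree $1$ in $\xi$, and the amplitude $a$ lies in a H\"ormander class $S^m_{\varrho,\delta}$ or in the rough class $L^\infty S^m_\varrho$. The local $L^p$ theory is due to Seeger, Sogge and Stein \cite{SSS}. Dos Santos Ferreira and Staubach \cite{DS} proved global $L^p$ estimates for all $\varrho,\delta\in[0,1]$. Their orders have since been improved by Castro, Israelsson and Staubach \cite{CIS}, by Shen and Zhu (see the account in \cite{ZL}), by Wang and He \cite{WH}, by Ye, Zhang and Zhu \cite{YZZ}, and by Zhu and Li \cite{ZL}.

Much less is known on weighted spaces. The main weighted result of \cite{DS}, Theorem D there, concerns non-degenerate phases whose Hessian $\partial^2_{\xi\xi}\varphi$ has rank $n-1$. It gives boundedness on $L^p_w$ for all $w\in A_p$ when $a\in L^\infty S^m_\varrho$ and
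\begin{equation}\label{old}
m=-\tfrac{n+1}{2}\varrho+n(\varrho-1)=-n+\tfrac{n-1}{2}\varrho ,\tag{I.1}
\end{equation}
and this order is shown to be sharp for $\varrho=1$. For larger $m$, \cite{DS} obtains the weights $w^\eps$ with $w\in A_p$ and $\eps$ small. Weighted weak type estimates at the order $-n$ are in \cite{WHZ}. For pseudodifferential operators we refer to Michalowski, Rule and Staubach \cite{MRS} and to Beltran and Cladek \cite{BC}. The latter paper shows that the natural classes of weights at intermediate orders are
\[
A_{p/r}\cap RH_{(s/p)'},\qquad 1\le r\le p\le s\le\infty .
\]
They range from $A_p$, for $(r,s)=(1,\infty)$, to the weights comparable to a constant, for $r=p=s$.

Sparse bounds for Fourier integral operators are stated by Mattsson \cite{Ma}. For $\varrho=1$, Theorem 1.1 of the arXiv version would allow all $A_p$ weights for every $m<0$. This is excluded for the wave phase by \cite[Counterexample 2]{DS}, and we make no use of it. A preprint of Banzi, Minani, Mukeshimana and Rule, which we have not been able to consult, also deals with pointwise and sparse bounds for rough operators.

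In this paper we find the exact order for each of the classes above. Following \cite{DS}, we work with phases such that $\varphi-\langle x,\xi\rangle\in\Phi^1$ and $|\det\partial^2_{x\xi}\varphi|\ge c>0$, and we call them \emph{admissible}. A phase has \emph{rank at least $k$} if, for some $c>0$, the matrix $\partial^2_{\xi\xi}\varphi(x,\xi)$ has $k$ eigenvalues of modulus at least $c$ whenever $|\xi|=1$. Throughout we write
\begin{gather*}
d=n-1,\qquad \alpha=1/r,\qquad \beta=1/s,\qquad \varrho_0=\min(\varrho,\half),\qquad \Delta=(\delta-\varrho)_+,\\
E=\big(\delta-\max(\varrho,1-\varrho)\big)_+,\qquad Z=n(1-\Delta)-2k\varrho_0+dE-\varrho .
\end{gather*}
If $E=0$ we set $e_1=e_2=0$. If $E>0$ we set $W=\delta+\varrho-1$ and
\[
e_1=dE(1-\alpha)-W(\alpha-\beta),\qquad e_2=dE(1-\alpha)-dW(\alpha+\beta-1).
\]
The \emph{loss of derivatives} $\mu=\mu(\alpha,\beta)$ is defined for $\alpha+\beta\le1$ by
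\begin{equation}\label{mu1}
\mu=\tfrac n2-n(1-\Delta)\beta+\max\big\{\varrho(\alpha-\half),\ (n-2k\varrho_0)(\alpha-\half)\big\},\tag{I.2}
\end{equation}
and for $\alpha+\beta\ge1$ by
\begin{equation}\label{mu2}
\mu=n\alpha-k\varrho_0-\varrho\beta-Z\min(\beta,\half)+\max\{0,e_1,e_2\}.\tag{I.3}
\end{equation}
The two expressions agree when $\alpha+\beta=1$. Our main result is the following.

\subsection*{A. Sharp weighted $L^p$ boundedness of Fourier integral operators}
{\itshape Let $\varphi$ be an admissible phase of rank $k=n-1$. Let $\varrho,\delta\in[0,1]$, $1<p<\infty$ and $1\le r\le p\le s\le\infty$. Consider the assertion
\begin{center}
$(\ast)$\quad $T_{a,\varphi}$ is bounded on $L^p_w$ for all $a\in S^m_{\varrho,\delta}$ and all $w\in A_{p/r}\cap RH_{(s/p)'}$.
\end{center}
\begin{enumerate}
\item[(a)] The assertion holds if $m<-\mu$ and fails if $m>-\mu$.
\item[(b)] If $r<p<s$ and $m=-\mu$, it holds, except when $\varrho=0$, $\delta=1$ and $r\ge2$, in which case it fails.
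\end{enumerate}
The same is true with $L^\infty S^m_\varrho$ in place of $S^m_{\varrho,1}$.}

\medskip
For $(r,s)=(1,\infty)$ the condition is $m\le-n+(n-1)\min(\varrho,\frac12)$. This exceeds \eqref{old} by $\frac{n-1}2\min(\varrho,1-\varrho)$ and cannot be improved for any $\varrho$ or $\delta$. At the other end, for $r=p=s$, the value $-\mu$ is the unweighted order of the papers quoted above, and we claim no novelty for the sufficiency there. For $\varrho=1$, $\mu$ is the classical $L^r$--$L^s$ loss of the wave propagator \cite{Li,Mi}.

The terms $e_1$ and $e_2$ create corners in the graph of $\mu$ which are not seen by interpolation between $L^1$, $L^2$ and $L^\infty$ estimates. For example, for rough amplitudes with $0<\varrho\le\frac12$ and $r\le2$,
\[
\mu=\max\big\{n(1-\varrho)\alpha,\ \ n\alpha-d\varrho-\varrho\beta,\ \ n\alpha-n\varrho\beta-d\varrho(2\alpha-1)\big\},
\]
and the three planes meet at $(\alpha,\beta)=(\frac{n+1}{n+2},\frac2{n+2})$. For $\varrho>\frac12$ the corner moves with $\varrho$.

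The rank condition can be weakened, or dropped by taking $k=0$, in a range which contains all the classes with $\delta\le\varrho$.

\subsection*{B. Phases of lower rank}
{\itshape Let $0\le k<n-1$, and assume that $\delta\le\max(\varrho,1-\varrho)$ or that $1/r+1/s\le1$. Then the positive statements of Theorem {\rm A} hold for every admissible phase of rank at least $k$, and the negative statements hold for some such phase.}

\medskip
For the class $A_p$ we need neither spatial regularity nor non-degeneracy. The next statement contains both cases of \cite[Theorem D]{DS}.

\subsection*{C. Rough phases and Muckenhoupt weights}
{\itshape Let $a\in L^\infty S^m_\varrho$ with $m\le-n+k\min(\varrho,\frac12)$. Suppose that $\varphi-\langle x,\xi\rangle\in L^\infty\Phi^1$ and that $\varphi$ has rank at least $k$, these conditions being required only for $x$ in the spatial support of $a$. Then $|T_{a,\varphi}f|\le C_rM_rf$ for every $r>1$, and $T_{a,\varphi}$ is bounded on $L^p_w$ for all $1<p<\infty$ and $w\in A_p$.}

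\medskip
By Theorems A and B the order in Theorem C is sharp for all $k$ and $\varrho$. We do not determine the critical order when $k<n-1$, $E>0$ and $\alpha+\beta>1$, and we do not discuss $m=-\mu$ when $r=p$ or $s=p$.

Chapter 1 collects the tools. In Chapter 2 we prove $L^r$--$L^s$ estimates for the dyadic pieces of the operator. The main point is the estimate at the two new corners. There we split the amplitude according to the number of directions from which the mass of $f$ reaches a given point. Few directions give a gain in $L^2$, and many directions give a gain in an $L^1$--$L^n$ estimate, by transversality. The multilinear argument is modelled on those of Drury \cite{Dr} and Christ \cite{Ch} for the Radon transform. Lemma \ref{det} is a variant of a result of Gressman \cite{Gr}, and the balancing of two estimates is in the spirit of Bourgain \cite{Bo}. Chapter 3 contains the matching counterexamples, and Chapter 4 the proofs of Theorems A, B and C.

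\section{Prolegomena}

\subsection{Definitions and notation}
\subsubsection{Phases and amplitudes}
An amplitude belongs to $S^m_{\varrho,\delta}$ if
\[
|\partial_\xi^\gamma\partial_x^{\gamma'}a|\le C_{\gamma\gamma'}\langle\xi\rangle^{m-\varrho|\gamma|+\delta|\gamma'|}.
\]
A real function $\phi$, homogeneous of degree $1$ in $\xi$, belongs to $\Phi^1$ if $|\partial_\xi^\gamma\partial_x^{\gamma'}\phi|\le C_{\gamma\gamma'}|\xi|^{1-|\gamma|}$ for $|\gamma|+|\gamma'|\ge1$. The classes $L^\infty S^m_\varrho$ and $L^\infty\Phi^1$ are defined by measurability in $x$ and the same estimates for $\gamma'=0$.

\subsubsection{Weights}
We write $M$ for the Hardy--Littlewood maximal operator, $M_rf=(M|f|^r)^{1/r}$, and $\langle u\rangle_{q,B}=|B|^{-1/q}\|u\|_{L^q(B)}$. The class $A_{p/r}\cap RH_{(s/p)'}$ is contained in $A_p$. It consists of the weights for which
\begin{equation}\label{weight}
\sup_{B\text{ ball}}\ \langle w\rangle_{q_1,B}\,\langle w^{-1}\rangle_{q_2,B}<\infty,\qquad \frac1{q_1}=1-p\beta,\quad\frac1{q_2}=p\alpha-1 .
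\end{equation}
We use the following standard facts, see \cite{GR}.
\begin{enumerate}
\item[(W1)] If $r<p$ and $w\in A_{p/r}$, then $M_r$ is bounded on $L^p_w$.
\item[(W2)] If $r<p<s$, a weight satisfying \eqref{weight} also satisfies it with $(\alpha,\beta)$ replaced by $(\alpha-t,\beta+t)$, for small $t>0$.
\item[(W3)] If $u\in L^1$ and $0<t<1$, then $1+(Mu)^t\in A_1$ (Coifman and Rochberg). If $u_1,u_2\in A_1$, then $u_1^{1-p\beta}u_2^{1-p\alpha}$ satisfies \eqref{weight}.
\end{enumerate}

\subsubsection{Conventions}
The frequency parameter $\lambda$ is large, and $\eps>0$ is fixed but arbitrarily small. We write $A\lessapprox B$ if $A\le C_\eps\lambda^{C\eps}B$ with $C$ independent of $\eps$. A quantity is \emph{negligible} if it is $O(\lambda^{-N})$ for every $N$. The letters $c,c',c_0$ denote small positive constants. Unless the contrary is stated we assume $\delta\ge\varrho$. For the positive results this is no restriction, because $\mu$ depends only on $\max(\varrho,\delta)$. We use the scales
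\[
\theta=\lambda^{-\varrho},\qquad\eta=\lambda^{\varrho-1},\qquad\sigma=\max(\theta,\eta),\qquad\zeta=\lambda^{\delta-1},\qquad\Lambda=\lambda^{n-k\varrho_0}.
\]
They satisfy $\theta\eta=\lambda^{-1}$, $\lambda^{-\varrho_0}\le\sigma$, $\sigma/\eta=\lambda^{1-2\varrho_0}$ and $\zeta/\eta=\lambda^\Delta$. For $k=d$ one has
\begin{equation}\label{Z}
\lambda^Z=\zeta^{-n}\max(\sigma,\zeta)^d .
\end{equation}
In particular $Z\ge0$ for every $k\le d$.

\subsection{Tools in proving boundedness}
\subsubsection{Dyadic reduction}
By partitions of unity we localise to $|\xi|\sim\lambda$, to a ball $X$ of small fixed radius with centre $x_0$, and to a narrow cone. After a rotation the cone is given by $\xi=\tau(\omega,1)$, where $\omega$ lies in a small ball $\Omega\subset\R^d$ centred at $0$. Let $\Sl$ denote the amplitudes supported where $x\in X$, $\omega\in\Omega$ and $\lambda/4\le\tau\le4\lambda$, and such that
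\[
|\partial_\xi^\gamma\partial_x^{\gamma'}a|\le C_{\gamma\gamma'}\lambda^{-\varrho|\gamma|+\delta|\gamma'|}.
\]
Membership in $\Sl$ is always meant with uniform constants. When $\delta=1$, Chapters 1 and 2 use only the estimates with $\gamma'=0$, so they cover rough amplitudes.

We take $X$ and $\Omega$ so small that $\partial^2_{x\xi}\varphi$ is nearly constant for $x\in2X$, $\omega\in2\Omega$. The maps $x\mapsto\nabla_\xi\varphi(x,\xi)$ and $\xi\mapsto\nabla_x\varphi(x,\xi)$ are then bi-Lipschitz there. Write $y=(y',y_n)$ and
\[
h(x,\omega)=\varphi(x,(\omega,1)),\qquad g(x,y,\omega)=h(x,\omega)-\langle y',\omega\rangle-y_n .
\]
The kernel of $T_a=T_{a,\varphi}$ is $K_a(x,y)=\iint e^{i\tau g}a\,\tau^d\dd\tau\dd\omega$. The vector $(g,\nabla_\omega g)$ is the image of $\nabla_\xi\varphi(x,(\omega,1))-y$ under a linear map which is bounded together with its inverse.

\subsubsection{Kernel estimates}
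The first lemma is a form of the Seeger--Sogge--Stein localisation. Put
\[
\Gamma(x,y)=\{\omega\in\Omega:\ |g|\le\lambda^\eps\theta,\ |\nabla_\omega g|\le\lambda^{\eps-\varrho_0}\}.
\]
This set is empty if $|x-y|\ge C\lambda^\eps$.

\begin{lem}\label{kernel}
Let $\varphi$ be admissible of rank at least $k$, and let $a\in\Sl$.
\begin{enumerate}
\item[(a)] We have $|\Gamma(x,y)|\lessapprox\lambda^{-k\varrho_0}$ and, for all $N$,
\[
|K_a(x,y)|\lesssim\int_{\Gamma(x,y)}\int|a|\,\tau^d\dd\tau\dd\omega+\lambda^{-N}\langle x-y\rangle^{-N}.
\]
In particular $|K_a|\lessapprox\Lambda$. This part also holds for the phases of Theorem {\rm C}.
\item[(b)] The $x$-sections and the $y$-sections of $\{(x,y)\in X\times\R^n:\Gamma(x,y)\neq\emptyset\}$ have measure $\lessapprox\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Insert a smooth cutoff to the set $|\nabla_\omega g|\le\lambda^{\eps-\varrho_0}$. In the complementary part each integration by parts in $\omega$ gains the factor
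\[
\lambda^{-\varrho}|\nabla_\omega g|^{-1}+\lambda^{-1}|\nabla_\omega g|^{-2}\lesssim\lambda^{-\eps}.
\]
In the remaining part each integration by parts in $\tau$ gains $\theta/|g|$, which is at most $\lambda^{-\eps}$ outside $\Gamma(x,y)$. For $|x-y|\ge C$ we have $|\nabla_\xi\varphi-y|\ge\frac12|x-y|$, and integration by parts in $\xi$ gives $|K_a|\lesssim\lambda^n|x-y|^{-N}$. This proves the kernel estimate.

The matrix $\partial^2_{\omega\omega}h(x,0)$ has the same nonzero eigenvalues as $\partial^2_{\xi\xi}\varphi(x,e_n)$. So for fixed $x$ there is an orthogonal splitting $\omega=(\omega^1,\omega^2)\in\R^k\times\R^{d-k}$ for which $\omega^1\mapsto\nabla_{\omega^1}h$ is bi-Lipschitz on each slice of $\Omega$. This gives the bound for $|\Gamma(x,y)|$.

(b) Cover $\Omega$ by $O(\lambda^{d\varrho_0})$ balls of radius $\lambda^{-\varrho_0}$. Suppose that $\Gamma(x,y)$ meets the ball with centre $\bar\omega$. Since $2\varrho_0\ge\varrho$, Taylor's formula gives $|g|\lesssim\lambda^\eps\theta$ and $|\nabla_\omega g|\lesssim\lambda^{\eps-\varrho_0}$ at $\bar\omega$. Thus $\nabla_\xi\varphi(x,(\bar\omega,1))-y$ lies in a fixed set of measure $\lessapprox\theta\lambda^{-d\varrho_0}$. Now sum over the balls, using that $x\mapsto\nabla_\xi\varphi$ is bi-Lipschitz.
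\end{proof}

\subsubsection{$L^2$ estimates}
Tile the frequency space by cubes $B$ of side $c\lambda^\varrho$.

\begin{lem}\label{L2}
Let $a\in\Sl$.
\begin{enumerate}
\item[(a)] Let $a=\sum a_i$ with at most $\lambda^C$ terms $a_i\in\Sl$. Suppose that the $\xi$-support of each $a_i$ is within distance $\lambda^{\delta+\eps}$ of those of $\lessapprox1$ others. Then
\[
\|T_af\|_2^2\lessapprox\sum_i\|T_{a_i}f\|_2^2+\lambda^{-N}\min(\|f\|_1,\|f\|_2)^2 .
\]
Here $f$ may also be a Dirac mass.
\item[(b)] Suppose that, for every $x$ and every ball of radius $\lambda^\delta$, at most $L$ of the cubes $2B$ meet both the ball and the support of $a(x,\cdot)$. Then $\|T_af\|_2\lessapprox L^{1/2}\|f\|_2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $\delta=1$ there are $\lessapprox1$ terms, and there is nothing to prove. Otherwise, note that the $x$-gradient of $\varphi(x,\xi)-\varphi(x,\xi')$ has size $\sim|\xi-\xi'|$, and its higher $x$-derivatives are $O(|\xi-\xi'|)$. Hence
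\[
\int e^{i(\varphi(x,\xi)-\varphi(x,\xi'))}a_i(x,\xi)\overline{a_j(x,\xi')}\dd x
\]
is negligible for $|\xi-\xi'|\ge\lambda^{\delta+\eps}$. Expand the square and apply the Cauchy--Schwarz inequality to the remaining pairs.

(b) The same integration by parts and Schur's test give the classical bound $\|\int e^{i\varphi}u(\xi)\dd\xi\|_{L^2(X)}\lesssim\|u\|_2$ for $u$ supported in the cone over $2\Omega$. Let $\psi_B$ be a partition of unity adapted to the cubes $B$. Expand $a\psi_B$ in a Fourier series in $\xi$ on $2B$. The coefficients decay rapidly, uniformly in $x$, so $\|T_{a\psi_B}f\|_2\lesssim\|\widehat f\|_{L^2(2B)}$. Now collect the cubes in groups of diameter $\sim\lambda^\delta$. Apply (a) to the groups, and the Cauchy--Schwarz inequality pointwise inside each group. This gives
\[
\|T_af\|_2^2\lessapprox L\sum_B\|T_{a\psi_B}f\|_2^2+\|f\|_2^2\lesssim L\|f\|_2^2 .\qedhere
\]
\end{proof}

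\subsection{The geometry of phases of rank $n-1$}
Let $k=d$ and $y_0=\nabla_\xi\varphi(x_0,e_n)$. By the implicit function theorem we can choose a small ball $Y$ centred at $y_0$, and then shrink $X$ and $\Omega$, so that the following holds. First, $\nabla_\xi\varphi(x,(\omega,1))\in\frac12Y$ for $x\in X$, $\omega\in\Omega$. Second, for $x\in2X$ and $y\in Y$ the function $g$ has a unique critical point $\omega_*(x,y')$ near $0$. Define
\[
\Psi(x,y)=g(x,y,\omega_*)=H(x,y')-y_n,\qquad V(x,\omega)=\nabla_x\varphi(x,(\omega,1)).
\]
Then $\Psi(x_0,y_0)=0$, $|V|\sim1$, and
\begin{equation}\label{legendre}
\begin{gathered}
|\nabla_\omega g|\sim|\omega-\omega_*|,\qquad|g-\Psi|\lesssim|\omega-\omega_*|^2,\qquad\nabla_{y'}H=-\omega_*,\\
\nabla_x\Psi=V(x,\omega_*),\qquad|\omega_*(x,y_1')-\omega_*(x,y_2')|\sim|y_1'-y_2'| .
\end{gathered}
\end{equation}
Since $\xi\mapsto\nabla_x\varphi$ is homogeneous and bi-Lipschitz, we also have
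\begin{equation}\label{wedge}
|V(x,\omega_1)\wedge V(x,\omega_2)|\gtrsim|\omega_1-\omega_2| .
\end{equation}
We shall need two elementary lemmas. The polynomial approximation in the first one is a familiar device, used for instance in \cite{BG}.

\begin{lem}\label{area}
Let $F:2X\to\R^n$ have bounded derivatives of all orders, and let $t\ge\lambda^{-1}$. Then $\int_{\{|F|\le t\}}|\det F'|\dd x\lessapprox t^n$.
\end{lem}

\begin{proof}
Cut $2X$ into $O(\lambda^{n\eps})$ convex pieces of diameter $\lambda^{-\eps}$. On each piece a Taylor polynomial $P$ of degree $J=J(\eps)$ satisfies $|F-P|+|F'-P'|\le\lambda^{-n}$. By B\'ezout's theorem, each point has at most $J^n$ preimages under $P$ at which $\det P'\ne0$. The area formula therefore gives $\int_{\{|P|\le2t\}}|\det P'|\lesssim t^n$. The error is $O(\lambda^{-n})=O(t^n)$.
\end{proof}

\begin{lem}\label{det}
Let $V_1,\dots,V_n$ be independent bounded random vectors in $\R^n$ with the same absolutely continuous law $\mathfrak m$. Then there is a rectangular box $\mathcal R$, centred at $0$, such that
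\[
\mathfrak m(\mathcal R)\ge\frac1{2n+2},\qquad|\mathcal R|\lesssim\Ex|\det(V_1,\dots,V_n)| .
\]
\end{lem}

\begin{proof}
Take one more independent copy $V_0$, and let $\Pi=\{\sum_{i=1}^nt_iV_i:|t_i|\le1\}$. By symmetry, with probability at least $1/(n+1)$ the determinant of $V_1,\dots,V_n$ has the largest modulus among the determinants formed from $n$ of the $n+1$ vectors. In that case $V_0\in\Pi$ by Cramer's rule. Thus $\Ex\,\mathfrak m(\Pi)\ge1/(n+1)$, and the event $\mathfrak m(\Pi)\ge1/(2n+2)$ has probability at least $1/(2n+2)$. At some point of this event $|\det|\le(2n+2)\Ex|\det|$. By John's theorem the corresponding $\Pi$ lies in a centred box of comparable volume.
\end{proof}

\section{$L^r$--$L^s$ boundedness of the dyadic pieces}

\subsection{The main estimate and its elementary cases}

\begin{prop}\label{upper}
Let $\varphi$ be admissible of rank at least $k$, and let $0\le\beta\le\alpha\le1$. Assume that $k=d$, or $E=0$, or $\alpha+\beta\le1$. Then for $a\in\Sl$,
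\[
\|T_af\|_s\lessapprox\lambda^{\mu(\alpha,\beta)}\|f\|_r .
\]
\end{prop}

We say that the estimate holds at $(\alpha,\beta)$ with exponent $\nu$ if $\|T_a\|_{L^r\to L^s}\lessapprox\lambda^\nu$.

\begin{proof}[Proof when $\alpha+\beta\le1$ or $E=0$]
Plancherel's theorem gives $\|K_a(x,\cdot)\|_2\lesssim\lambda^{n/2}$. By Lemma \ref{kernel} and the Cauchy--Schwarz inequality, $\|K_a(x,\cdot)\|_1\lessapprox\theta^{1/2}\lambda^{n/2}$. Lemma \ref{L2}(b) always applies with $L\sim\lambda^{n\Delta}$. Together with $|K_a|\lessapprox\Lambda$, this gives the exponents
\[
\tfrac{n-\varrho}2\ \text{ at }(0,0),\qquad\tfrac n2\ \text{ at }(\half,0),\qquad n-k\varrho_0\ \text{ at }(1,0),\qquad\tfrac{n\Delta}2\ \text{ at }(\half,\half).
\]
The Riesz--Thorin theorem on the two triangles separated by the line $\alpha=\frac12$ yields \eqref{mu1}.

The $L^2$ estimate and Bernstein's inequality give the exponent $(n+n\Delta)/2$ at $(1,\frac12)$. Lemma \ref{kernel}(b) and the Cauchy--Schwarz inequality in $x$ show that
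\begin{equation}\label{L1}
\|T_a\|_{L^1\to L^1}\lessapprox\theta^{1/2}\|T_a\|_{L^1\to L^2}+\lambda^{-N}.
\end{equation}
So we have the exponent $(n+n\Delta-\varrho)/2$ at $(1,1)$. When $E=0$, interpolation on the two triangles separated by the line $\beta=\frac12$ yields \eqref{mu2}.
\end{proof}

\subsection{A decomposition by the number of directions}
In the rest of this chapter $k=d$ and $E>0$. Then $0<\varrho<1$, $\theta\le\sigma\le\zeta$, $\zeta/\sigma=\lambda^E$, $\zeta/\theta=\lambda^W$ and $Z=1-\delta$. We put
\[
\kappa=E/W\in(0,1],\qquad\ell(\alpha,\beta)=n\alpha-d\varrho_0-(1+\varrho-\delta)\beta ,
\]
and note that
\begin{equation}\label{ell}
(\zeta/\theta)^\kappa=\zeta/\sigma,\qquad\lambda^{\ell(1,\beta)}=\Lambda(\zeta\theta)^\beta,\qquad\lambda^{2\ell(\frac12,\frac12)}=\lambda^\Delta(\sigma/\eta)^d=\lambda^{n\Delta-dE}.
\end{equation}
By Lemma \ref{kernel} the kernel is negligible, and rapidly decreasing, for $y\notin Y$. We may therefore assume that $f$ is supported in $Y$.

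Tile a neighbourhood of $X$ by cubes $Q$ of side $\theta$ with centres $x_Q$, and let $\chi_Q(x)$ be an adapted partition of unity. Let $\chi_\nu(\omega)$ be a partition of unity at scale $\sigma$ with centres $\omega_\nu\in\sigma\Z^d$. A \emph{block} is the set of those $\nu$ for which $\omega_\nu$ lies in a given cube of a grid of side $\zeta$. For a set $\mathcal P$ of pairs $(Q,\nu)$, let $T_{\mathcal P}$ be the operator with amplitude $a\sum_{\mathcal P}\chi_Q\chi_\nu$. This amplitude belongs to $\Sl$, because $\theta\ge\lambda^{-\delta}$ and $\sigma\ge\eta$. Define
\begin{gather*}
S_{Q,\nu}=\{y\in Y:\ |\Psi(x_Q,y)|\le\lambda^{3\eps}\theta,\ |\omega_*(x_Q,y')-\omega_\nu|\le\lambda^{3\eps}\sigma\},\\
m_{Q,\nu}=\int_{S_{Q,\nu}}|f|\dd y .
\end{gather*}
With $t_0=2\lambda^{3\eps}\theta$ we have
\begin{equation}\label{overlap}
\sum_\nu1_{S_{Q,\nu}}(y)\lessapprox1_{\{|\Psi(x,y)|\le t_0\}}\qquad(x\in Q).
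\end{equation}

\begin{lem}\label{local}
For $2\le q\le\infty$,
\[
\|T_{\{(Q,\nu)\}}f\|_q\lessapprox\Lambda(\zeta\theta^n)^{1/q}m_{Q,\nu}+\lambda^{-N}\|f\|_1 .
\]
\end{lem}

\begin{proof}
Let $K$ be the kernel. By Lemma \ref{kernel} and \eqref{legendre}, $K$ is negligible for $y\notin S_{Q,\nu}$, and $|K|\lessapprox\Lambda$. Split the range of $\tau$ smoothly into $O(1/\zeta)$ intervals of length $\lambda^\delta$. Each piece has a kernel of size $\lessapprox\zeta\Lambda$, by Lemma \ref{kernel}(a), and is supported where $x\in2Q$. Lemma \ref{L2}(a) gives
\[
\|K(\cdot,y)\|_2^2\lessapprox\zeta^{-1}(\zeta\Lambda)^2\theta^n .
\]
Hence $\|K(\cdot,y)\|_q\lessapprox\Lambda(\zeta\theta^n)^{1/q}$, and Minkowski's inequality finishes the proof.
\end{proof}

Call $\mathcal P$ \emph{$L$-uniform} if the following two conditions hold. The numbers $m_{Q,\nu}$ with $(Q,\nu)\in\mathcal P$ are positive and agree up to a factor $2$. For every $Q$ and every block, the number of $\nu$ in the block with $(Q,\nu)\in\mathcal P$ is either $0$ or in $[L,2L)$. Note that $1\le L\lesssim(\zeta/\sigma)^d$.

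\begin{lem}\label{key}
If $\mathcal P$ is $L$-uniform, then
\begin{align}
\|T_{\mathcal P}f\|_2&\lessapprox\lambda^{\ell(\frac12,\frac12)}L^{1/2}\|f\|_2,\label{k1}\\
\|T_{\mathcal P}f\|_n&\lessapprox\lambda^{\ell(1,\frac1n)}L^{-1/(n\kappa)}\|f\|_1,\label{k2}\\
\|T_{\mathcal P}f\|_2&\lessapprox\lambda^{\ell(1,\frac12)}L^{-1/(2d\kappa)}\|f\|_1.\label{k3}
\end{align}
\end{lem}

\begin{proof}
\emph{Proof of \eqref{k1}.} A frequency ball of radius $\lambda^\delta$ meets the cones of $O(1)$ blocks. Inside this ball the cone of one index $\nu$ meets $O(\lambda^\Delta(\sigma/\eta)^d)$ cubes $2B$. Each $x$ lies in $O(1)$ cubes $2Q$. So \eqref{k1} follows from Lemma \ref{L2}(b) and \eqref{ell}.

\smallskip
\emph{Proof of \eqref{k2}.} Sums over $\nu$ will be restricted to $(Q,\nu)\in\mathcal P$, and negligible terms will be omitted. Put $M_Q=\sum_\nu m_{Q,\nu}$. Lemma \ref{local} gives
\[
\|T_{\mathcal P}f\|_n^n\lessapprox\Lambda^n\zeta\sum_Q\theta^nM_Q^n .
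\]
It therefore suffices to show that
\begin{equation}\label{goal1}
\sum_Q\theta^nM_Q^n\lessapprox\theta L^{-1/\kappa}\|f\|_1^n .
\end{equation}

Fix $Q$ with $M_Q>0$ and a point $x\in Q$. Choose $y$ at random with density $M_Q^{-1}|f|\sum_\nu1_{S_{Q,\nu}}$, and independently choose $z$ uniformly in the unit ball. Let $\mathfrak m$ be the law of $V(x,\omega_*(x,y'))+\theta z$. Let $I(x)$ be the expected modulus of the determinant of $n$ independent vectors with this law. We claim that
\begin{equation}\label{broad}
I(x)\gtrapprox\theta^dL^{1/\kappa}.
\end{equation}

Let $\mathcal R$ be the box of Lemma \ref{det}, with half-sides $l_1\le\dots\le l_n$. The measure $\mathfrak m$ gives mass $O(l/\theta)$ to any slab of width $l$, so $l_1\gtrsim\theta$. Since $|V|\sim1$, we have $l_n\gtrsim1$. Consequently $l_1\cdots l_d\lesssim I(x)$.

The measure $\mathfrak m$ is a convex combination of the measures coming from the blocks, so one of those gives $\mathcal R$ mass $\gtrsim1$. By uniformity, $\gtrsim L$ indices $\nu$ of this block contribute to that mass. For these indices, $V(x,\omega_\nu)$ lies within $C\lambda^{3\eps}\sigma$ of $\mathcal R$. Consider the points
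\[
(1-j\sigma)V(x,\omega_\nu),\qquad j\in\Z,\quad0\le j\le\zeta/(2\sigma).
\]
They also lie within $C\lambda^{3\eps}\sigma$ of $\mathcal R$, and they lie in a ball of radius $O(\zeta)$. They are $c\sigma$-separated, because $\xi\mapsto\nabla_x\varphi$ is homogeneous and bi-Lipschitz. Counting them gives
\[
L\,\frac\zeta\sigma\lessapprox\frac\zeta\sigma\prod_{i=1}^d\frac{\min(\zeta,\max(l_i,\sigma))}{\sigma}.
\]
For $l\gtrsim\theta$ one has $\min(\zeta,\max(l,\sigma))/\sigma\lesssim(l/\theta)^\kappa$. Indeed, it is enough to check this at $l=\sigma$, where it is trivial, and at $l=\zeta$, where it is the first identity in \eqref{ell}. Hence $L\lessapprox(l_1\cdots l_d/\theta^d)^\kappa$, which proves \eqref{broad}.

Now multiply \eqref{broad} by $M_Q^n$, integrate over $Q$ and sum. By \eqref{overlap} and \eqref{legendre},
\[
\theta^dL^{1/\kappa}\sum_Q\theta^nM_Q^n\lessapprox\int\prod_{i=1}^n|f(y_i)|\ \Ex_z\int_{\{|F|\le Ct_0\}}|\det F'(x)|\dd x\,\dd y_1\cdots\dd y_n ,
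\]
where $F$ has the components $F_i(x)=\Psi(x,y_i)+\theta\langle z_i,x-x_0\rangle$. By Lemma \ref{area} the right-hand side is $\lessapprox\theta^n\|f\|_1^n$. This proves \eqref{goal1}.

\smallskip
\emph{Proof of \eqref{k3}.} For a block $\mathfrak b$ put $M_{Q,\mathfrak b}=\sum_{\nu\in\mathfrak b}m_{Q,\nu}$. Lemma \ref{L2}(a), applied to the blocks, and Lemma \ref{local} give
\[
\|T_{\mathcal P}f\|_2^2\lessapprox\Lambda^2\zeta\sum_{Q,\mathfrak b}\theta^nM_{Q,\mathfrak b}^2 .
\]
Choose $y_1,y_2$ independently with density $M_{Q,\mathfrak b}^{-1}|f|\sum_{\nu\in\mathfrak b}1_{S_{Q,\nu}}$. We claim that
\begin{equation}\label{broad2}
\Ex(\theta+|y_1'-y_2'|)\gtrapprox\theta L^{1/(d\kappa)}.
\end{equation}
This is trivial if $L\le C\lambda^{3d\eps}$. Otherwise we use that a ball of radius $R$ in the variable $y'$ meets $O((R/\sigma+\lambda^{3\eps})^d)$ of the sets $S_{Q,\nu}$, and that each index $\nu$ has probability at most $2/L$. So a ball of radius $c\sigma L^{1/d}$ has probability at most $\frac12$, and the expectation is $\gtrsim\sigma L^{1/d}$. Finally $\sigma L^{1/d}\gtrsim\theta L^{1/(d\kappa)}$, because $L^{1/d}\lesssim\zeta/\sigma$ and $(\zeta/\sigma)^{1/\kappa-1}=\sigma/\theta$.

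Next apply Lemma \ref{area} to the maps whose components are one or both of the functions $\Psi(\cdot,y_1),\Psi(\cdot,y_2)$, completed by coordinates of $t_0(x-x_0)$. Sum over the choices of coordinates and use \eqref{legendre} and \eqref{wedge}. We obtain
\[
(\theta+|y_1'-y_2'|)\ \big|\{x\in2X:|\Psi(x,y_1)|\le t_0,\ |\Psi(x,y_2)|\le t_0\}\big|\lessapprox\theta^2 .
\]
Together with \eqref{broad2} and \eqref{overlap} this gives
\[
\theta L^{1/(d\kappa)}\sum_{Q,\mathfrak b}\theta^nM_{Q,\mathfrak b}^2\lessapprox\theta^2\|f\|_1^2 ,
\]
and \eqref{k3} follows from \eqref{ell}.
\end{proof}

\subsection{End of the proof of Proposition \ref{upper}}
Consider the points $P_0=(\frac12,\frac12)$, $P_1=(1,0)$, $P_2=(1,\frac12)$, $P_3=(1,1)$ and
\[
P_4=\Big(1-\frac1{2+n\kappa},\ \frac{1+\kappa}{2+n\kappa}\Big),\qquad P_5=\Big(1-\frac1{2+2d\kappa},\ \frac12\Big).
\]
By Lemma \ref{local}, the pairs with $m_{Q,\nu}\le\lambda^{-10n}\|f\|_1$ contribute $O(\|f\|_1)$ to $\|T_af\|_\infty$. We sort the other pairs first by the dyadic size of $m_{Q,\nu}$, and then by the dyadic size of the number of indices in a block. This splits them into $O(\log^2\lambda)$ uniform sets.

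Summing \eqref{k3} over these sets gives the exponent $\ell(P_2)$ at $P_2$. By \eqref{L1} we then have the exponent $\ell'(P_3)$ at $P_3$, where
\[
\ell'(\alpha,\beta)=n\alpha-d\varrho_0-\varrho\beta-\half(1-\delta).
\]

Now take the geometric mean of \eqref{k1} and \eqref{k2}, with weight $t=2/(2+n\kappa)$ on \eqref{k1}. Likewise take that of \eqref{k1} and \eqref{k3}, with weight $t=1/(1+d\kappa)$. In both cases the powers of $L$ cancel. By H\"older's inequality and summation over the uniform sets,
\[
\|T_af\|_s\lessapprox\lambda^{\ell(\alpha,\beta)}\|f\|_1^{1-t}\|f\|_2^t,\qquad\alpha=1-t/2,
\]
for $(\alpha,\beta)=P_4$ and $(\alpha,\beta)=P_5$ respectively.

To replace the right-hand side by $\|f\|_r$, normalise $\|f\|_r=1$ and split $f$ according to the dyadic size of $|f|$. Each piece $f_j$ satisfies $\|f_j\|_1^{1-t}\|f_j\|_2^t\lesssim1$. As $r>1$, the part where $|f|\notin[\lambda^{-C},\lambda^C]$ has $L^1$ norm $O(\lambda^{-n})$ for large $C$, and contributes $O(1)$. Only $O(\log\lambda)$ pieces remain. Thus the estimate holds with exponent $\ell$ at $P_4$ and $P_5$. It also does so at $P_1$, by Lemma \ref{kernel}.

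It remains to interpolate. Formula \eqref{mu2} reads
\[
\mu=\max(\ell,\ell')+\max(0,e_1,e_2),
\]
and $\ell=\ell'$ on the line $\beta=\frac12$. The function $e_1$ vanishes at $P_3,P_4,P_5$, and $e_2$ vanishes at $P_1,P_4$. At $P_0$ both equal $dE/2$, so that $\ell+e_1=\ell+e_2=n\Delta/2$ there. The point $P_4$ lies in the triangle $P_0P_1P_2$, and $P_5$ lies on the segment $P_0P_2$. Hence the region $\alpha+\beta\ge1$ is covered by the following triangles.
\[
\begin{array}{c|c|c|c|c|c}
P_0P_1P_4&P_0P_4P_5&P_1P_2P_4&P_2P_4P_5&P_0P_3P_5&P_2P_3P_5\\\hline
\ell+e_2&\ell+e_1&\ell&\ell&\ell'+e_1&\ell'
\end{array}
\]
At the vertices of each triangle the estimate holds with the affine exponent written below it, and this exponent is at most $\mu$ everywhere. The Riesz--Thorin theorem completes the proof.\qed

\section{Counterexamples}

\subsection{Statement and building blocks}

\begin{prop}\label{lower}
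Let $\varrho,\delta\in[0,1]$ and $0\le\beta\le\alpha\le1$, and let $\varphi$ be any admissible phase of rank $k=d$. There are balls $X,Y$ at positive distance with the following property. For all large $\lambda$ there are $a\in\Sl$, sets $F\subset Y$ and $G\subset X$ of measure at least $\lambda^{-C}$, and a function $f$ with $|f|\le1_F$, such that
\begin{equation}\label{low}
\int_G|T_af|\dd x\gtrapprox\lambda^{\mu(\alpha,\beta)}|F|^\alpha|G|^{1-\beta}.
\end{equation}
If $k<d$, and $E=0$ or $\alpha+\beta\le1$, the same holds for some admissible phase of rank at least $k$.
\end{prop}

Until Section \ref{lowrank} we take $k=d$. Since $\nabla_\xi\varphi(x_0,\cdot)$ is not constant, we may assume after a rotation that $y_0\ne x_0$. We take $X$ and $Y$ small enough to be at positive distance. Fix $c_0$ with $B(0,2c_0)\subset\Omega$. All points $x,y$ below are taken so close to $x_0,y_0$ that $|\omega_*|\le c_0/4$.

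A \emph{symbol} is a function $b(\xi)$ which satisfies the conditions on $\xi$ in the definition of $\Sl$. We fix nonnegative bump functions $\psi$ on $[\frac12,2]$ and $\psi_0$ on the unit ball of $\R^d$, with $\psi_0=1$ on the ball of radius $\frac12$.

\begin{lem}\label{blocks}
\begin{enumerate}
\item[(a)] There are symbols $b_i$ with boundedly overlapping supports such that $\sum_i|K_{b_i}(x,y)|^2\gtrsim\lambda^{n+\varrho}$ whenever $|\Psi(x,y)|\le\theta$.
\item[(b)] If $|\Psi(x,\bar y)|\lesssim\theta$, there is a symbol $b=b_{x,\bar y}$, supported where $|\omega-\omega_*(x,\bar y')|\le\sigma$, such that $\Re K_b(x,y)\gtrsim\Lambda$ whenever
\[
|y'-\bar y'|\le c\eta,\qquad|\Psi(x,y)-\Psi(x,\bar y)|\le c/\lambda .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Write $\bar\omega=\omega_*(x,\bar y')$, with $\bar y=y$ in part (a).

Suppose first that $\varrho\le\frac12$. On the cone $|\omega-\bar\omega|\le c_0\theta$ we have $|\nabla_\xi\varphi(x,\xi)-\bar y|\lesssim\theta$. For (a), let the $b_i$ be nonnegative bumps adapted to the cubes of side $c\lambda^\varrho$ in the region $\lambda\le\tau\le2\lambda$, $|\omega|\le c_0$. The cone contains $\gtrsim\lambda^n\theta^d\lambda^{-n\varrho}$ of these cubes. On each of them the phase varies by less than $1$, so $|K_{b_i}|\gtrsim\lambda^{n\varrho}$. This gives (a). For (b) take
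\[
b=e^{-i(\varphi(x,\xi)-\langle\bar y,\xi\rangle)}\,\psi(\tau/\lambda)\,\psi_0\Big(\frac{\omega-\bar\omega}{c_0\theta}\Big).
\]
This is a symbol, because $\lambda^{1-j}\le\theta^j$ for $j\ge2$. The remaining phase in $K_b(x,y)$ is $\langle\bar y-y,\xi\rangle$. By \eqref{legendre},
\[
|\langle\bar y-y,(\omega,1)\rangle|\lesssim|\Psi(x,y)-\Psi(x,\bar y)|+|y'-\bar y'|^2+\theta|y'-\bar y'|\lesssim c/\lambda .
\]
So $\Re K_b\gtrsim\lambda^n\theta^d=\Lambda$.

Now let $\varrho>\frac12$. For $c_0\eta\le R\le c_0$ and $|\omega_*-\omega_1|\le R/4$, rescaling and stationary phase give
\begin{equation}\label{stat}
\int e^{i\tau g}\psi_0\Big(\frac{\omega-\omega_1}R\Big)\dd\omega=c_1e^{i\tau\Psi}\tau^{-d/2}\big(A_0(x,y)+O(\lambda^{1-2\varrho})\big),
\end{equation}
where $c_1$ is a unimodular constant and $A_0\sim1$ is positive. For (a) take
\[
b_i=\psi\Big(\frac{\tau-\tau_i}{c\lambda^\varrho}\Big)\psi_0(\omega/c_0),\qquad\tau_i\in c\lambda^\varrho\Z\cap[\lambda,2\lambda].
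\]
There are $\sim\lambda^{1-\varrho}$ of these, and each satisfies $|K_{b_i}|\gtrsim\lambda^{\varrho+d/2}$. For (b) take
\[
b=\bar c_1\,e^{-i\tau\Psi(x,\bar y)}\,\psi(\tau/\lambda)\,\psi_0\Big(\frac{\omega-\bar\omega}{c_0\eta}\Big).\qedhere
\]
\end{proof}

For $\lambda^{-1}\le R\le1$ we also introduce the sets
\[
\Pi(\bar x,\bar\omega,R)=\{x:\ |x-\bar x|\le c/(\lambda R),\ |h(x,\bar\omega)-h(\bar x,\bar\omega)|\le c/\lambda\}.
\]
They have measure $\sim\lambda^{-n}R^{-d}$. On them $|\varphi(x,\xi)-\varphi(\bar x,\xi)|\le1$ whenever $\tau\lesssim\lambda$ and $|\omega-\bar\omega|\lesssim R$.

The next lemma turns pointwise lower bounds into estimates of the form \eqref{low}.

\begin{lem}\label{glue}
Let $\delta\ge\varrho$ and $\zeta\le R\le1$, and let $\{x_q\}$ be a maximal $\lambda^{-\delta}$-separated subset of a set $X_0\subset\frac12X$. Let $b_q$ be symbols, each supported in a cone of aperture $O(R)$. Suppose that the average over $q$ of $|T_{b_q}f(x_q)|$ is at least $A$. Then there are $a\in\Sl$ and $G\subset X$ with $|G|\ge\lambda^{-C}$ such that
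\[
\int_G|T_af|\dd x\gtrsim A\,|X_0|^\beta\,(\zeta^{-n}R^d)^{-\min(\beta,\frac12)}\,|G|^{1-\beta}.
\]
\end{lem}

\begin{proof}
Let $\psi_i$ be a partition of unity in $\xi$ at scale $c\lambda^\delta$, with centres $\xi_i$. The support of each $b_q$ meets $O(J)$ of their supports, where $J=\zeta^{-n}R^d$. Let $\chi$ be a cutoff to a small ball, equal to $1$ near $0$. For unimodular constants $c_{q,i}$ put
\begin{gather*}
a=\sum_{q,i}c_{q,i}\,\chi(\lambda^\delta(x-x_q))\,\psi_i(\xi)\,b_q(\xi)\,e^{i\Xi_{q,i}},\\
\Xi_{q,i}=\varphi(x_q,\xi)-\varphi(x,\xi)+\varphi(x,\xi_i)-\varphi(x_q,\xi_i).
\end{gather*}
On the support of each term, $|\partial_\xi^\gamma\partial_x^{\gamma'}\Xi_{q,i}|\lesssim\lambda^{\delta(|\gamma'|-|\gamma|)}$. Hence $a\in\Sl$. For $|x-x_q|\le c\lambda^{-\delta}$ we have exactly
\[
T_af(x)=\sum_ic_{q,i}A_{q,i}\,e^{i(\varphi(x,\xi_i)-\varphi(x_q,\xi_i))},\qquad A_{q,i}=T_{b_q\psi_i}f(x_q),
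\]
and $\sum_i|A_{q,i}|\ge|T_{b_q}f(x_q)|$.

If $\beta\le\frac12$, choose $c_{q,i}$ so that $c_{q,i}A_{q,i}\ge0$. Let $G$ be the union of the sets $\Pi(x_q,\bar\omega_q,R)$, where $\bar\omega_q$ is the axis of the cone of $b_q$. Then $\int_G|T_af|\gtrsim A|G|$ and $|G|\gtrsim|X_0|/J$.

If $\beta>\frac12$, let $G$ be the union of the balls $B(x_q,c\lambda^{-\delta})$, so that $|G|\gtrsim|X_0|$. Take random signs for the $c_{q,i}$. By the inequalities of Khintchine and Cauchy--Schwarz, some choice gives $\int_G|T_af|\gtrsim AJ^{-1/2}|G|$.
\end{proof}

\subsection{The case $\delta\ge\varrho$}
In each example we record the power of $\lambda$ which Lemma \ref{glue} produces in \eqref{low}. We abbreviate
\[
\mu_0=n\alpha-d\varrho_0-\varrho\beta-Z\min(\beta,\half).
\]
We shall use the following remark. If $\epsilon_j$ are independent random signs, $f=\sum_j\epsilon_jf_j$ and $b=\sum_{j\in\mathcal J}\epsilon_jb_j$, then
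\begin{equation}\label{signs}
\Ex\,T_bf(x)=\sum_{j\in\mathcal J}T_{b_j}f_j(x).
\end{equation}

\begin{cex}[A random focusing wave]\label{c1}
Let $F=\{y\text{ near }y_0:|\Psi(x_0,y)|\le\theta\}$, so that $|F|\sim\theta$. By Lemma \ref{blocks}(a) and Khintchine's inequality there are $b=\sum\pm b_i$ and $f$ with $|f|=1_F$ such that
\[
T_bf(x_0)\gtrsim\lambda^{(n+\varrho)/2}|F| .
\]
For $x$ in $X_0=B(x_0,c\theta)$, the function $be^{i(\varphi(x_0,\xi)-\varphi(x,\xi))}$ is a symbol, and it produces the same value at $x$. With $R=1$ and $\beta\le\frac12$ we obtain the exponent
\[
\tfrac n2-n(1-\Delta)\beta+\varrho(\alpha-\half).
\]
\end{cex}

\begin{cex}[A Knapp example]\label{c2}
Let $R=1$, or let $E>0$ and $R=\zeta$. Let $y_j'$ be the points of $y_0'+\sigma\Z^d$ within distance $cR$ of $y_0'$, and put $\bar y_j=(y_j',H(x_0,y_j'))$. Define
\begin{align*}
F_j&=\{y:\ |y'-y_j'|\le c'R\eta,\ |\Psi(x_0,y)|\le c'/\lambda\},\\
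X_0&=\{x:\ |x-x_0|\le c\theta/R,\ |\Psi(x,y_0)|\le\theta\}.
\end{align*}
The $F_j$ are disjoint. Their union $F$ has measure $\sim\lambda^{-1}(R^2\eta/\sigma)^d$, and $|X_0|\sim\theta(\theta/R)^d$.

For $x\in X_0$ the function $\Psi(x,y)-\Psi(x_0,y)$ depends only on $y'$ and has Lipschitz constant $O(\theta/R)$. Hence $|\Psi(x,\bar y_j)|\lesssim\theta$, and $|\Psi(x,y)-\Psi(x,\bar y_j)|\lesssim c'/\lambda$ for $y\in F_j$. By \eqref{legendre} the symbols $b_{x,\bar y_j}$ have boundedly overlapping supports inside a cone of aperture $O(R)$. Take
\[
f=\sum_j\epsilon_j1_{F_j},\qquad b_q=\sum_j\epsilon_jb_{x_q,\bar y_j}.
\]
By \eqref{signs} and Lemma \ref{blocks}(b), some choice of signs gives $A\gtrsim\Lambda|F|$.

For $R=1$ we have $|F|\sim\lambda^{-n+2d\varrho_0}$, and for $\beta\le\frac12$ the exponent is
\[
\tfrac n2-n(1-\Delta)\beta+(n-2d\varrho_0)(\alpha-\half).
\]
For $R=\zeta$ we have $|F|\sim\lambda^{-n+dW+dE}$ and $|X_0|\sim\theta\lambda^{-dW}$, and the exponent is $\mu_0+e_2$.
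\end{cex}

\begin{cex}[A point source]\label{c3}
Let $F=B(y_0,c'/\lambda)$, $f=1_F$ and $X_0=\{x\text{ near }x_0:|\Psi(x,y_0)|\le\theta\}$. With $b_q=b_{x_q,y_0}$ we have $A\gtrsim\Lambda|F|$. Take $R=\max(\sigma,\zeta)$. By \eqref{Z} the exponent is $\mu_0$.
\end{cex}

\begin{cex}[A lattice of point sources]\label{c4}
Let $E>0$. Let $\bar y_j$ be the points of $y_0+(\sigma\Z^d\times\theta\Z)$ in $B(y_0,c\zeta)$, and let $F_j=B(\bar y_j,c'/\lambda)$. Their union $F$ has measure $\sim\lambda^{-n+dE+W}$. Put
\[
f=\sum_j\epsilon_j1_{F_j},\qquad X_0=\{x\text{ near }x_0:|\Psi(x,y_0)|\le c\zeta/4\}.
\]
Let $x\in X_0$. Above each $y'\in y_0'+\sigma\Z^d$ with $|y'-y_0'|\le c\zeta/4$ we can select one point $\bar y_j$ with $|\Psi(x,\bar y_j)|\le\theta$. This selects $\sim\lambda^{dE}$ indices. Use the symbol $\sum\epsilon_jb_{x,\bar y_j}$, summed over the selected indices. By \eqref{signs}, some choice of signs gives $A\gtrsim\Lambda\lambda^{dE-n}$. With $R=\zeta$ and $|X_0|\sim\zeta$, the exponent is $\mu_0+e_1$.
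\end{cex}

The exponents obtained are all the terms in \eqref{mu1} and \eqref{mu2}. This proves Proposition \ref{lower} for $k=d$ and $\delta\ge\varrho$.

\subsection{The case $\delta<\varrho$}
Here $\Delta=E=0$. We use amplitudes $\chi(x)b(\xi)$ with a fixed cutoff $\chi$.

Suppose that $\alpha+\beta\le1$. Counterexample \ref{c1}, or Counterexample \ref{c2} with $R=1$, used at the single point $x_0$, gives
\[
|T_bf(x_0)|\gtrsim\lambda^{\mu(\alpha,0)}|F|^\alpha .
\]
By Proposition \ref{upper}, applied to $\lambda^{-1}\chi b\nabla_x\varphi$, we have $|\nabla T_bf|\lessapprox\lambda^{1+\mu(\alpha,0)}|F|^\alpha$ near $x_0$. So the lower bound persists on a ball $G$ of radius $\gtrapprox\lambda^{-1}$. Since $\mu(\alpha,\beta)=\mu(\alpha,0)-n\beta$, we obtain \eqref{low}.

Suppose that $\alpha+\beta\ge1$. Let $F=B(y_0,c/\lambda)$ and $f=1_F$. If $b$ is a symbol, then so is $\tilde b=b\,|F|e^{-i\langle y_0,\xi\rangle}/\widehat f$, and $T_{\tilde b}f=|F|K_b(\cdot,y_0)$. As $\mu(\alpha,\beta)=\mu(1,\beta)-n(1-\alpha)$, it suffices to find $b$ and $G$ with
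\[
\int_G|K_b(x,y_0)|\dd x\gtrsim\lambda^{\mu(1,\beta)}|G|^{1-\beta}.
\]
If $\beta\ge\frac12$, then $\mu(1,\beta)=\frac{n+\varrho}2-\varrho\beta$. We take $G=\{x\text{ near }x_0:|\Psi(x,y_0)|\le\theta\}$ and use Lemma \ref{blocks}(a) with random signs.

If $\beta\le\frac12$, then $\lambda^{\mu(1,\beta)}=\Lambda\lambda^{-(n-2d\varrho_0)\beta}$. So we need $|K_b(\cdot,y_0)|\gtrsim\Lambda$ on average over a set of measure $\sim\lambda^{-n+2d\varrho_0}$. For $\varrho>\frac12$, take $b=\psi(\tau/\lambda)\psi_0(\omega/c_0)$ and $G=\{x\text{ near }x_0:|\Psi(x,y_0)|\le c/\lambda\}$, and use \eqref{stat}.

For $\varrho\le\frac12$, choose $\sim\theta^{-d}$ points $x_q$ on the hypersurface $\Psi(\cdot,y_0)=0$ which are $\theta$-separated, and put $\omega_q=\omega_*(x_q,y_0')$. Since $\nabla_\xi\varphi(x_q,(\omega_q,1))=y_0$ for all $q$, the $\omega_q$ are $c\theta$-separated. The symbols $b_q=b_{x_q,y_0}$ therefore have boundedly overlapping supports. The phase in $K_{b_q}(x,y_0)$ is $\varphi(x,\xi)-\varphi(x_q,\xi)$, so $\Re K_{b_q}(\cdot,y_0)\gtrsim\Lambda$ on $\Pi(x_q,\omega_q,\theta)$. These sets are disjoint, and their union $G$ has measure $\sim\lambda^{-n}\theta^{-2d}$. For $b=\sum\epsilon_qb_q$ we have $\Ex|K_b|\ge|K_{b_q}|$ for each $q$. Some choice of signs gives the required bound.

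\subsection{Phases of lower rank}\label{lowrank}
Let $k<d$, and let $E=0$ or $\alpha+\beta\le1$. If $\alpha\le\frac12$ or $\beta\ge\frac12$, then $\mu$ does not depend on $k$, and we use the phase $\langle x,\xi\rangle+|\xi|$. Otherwise
\begin{equation}\label{muk}
\mu=n\big(\alpha-(1-\Delta)\beta\big)-k\varrho_0\min(2\alpha-1,1-2\beta).
\end{equation}

We first give an example for the phase $\langle x,\xi\rangle$ in $\R^j$. Let $f=1_F$ with $F=B(0,c/\lambda)$. Choose $\sim\lambda^{j\Delta}$ points $x_q\in B(0,c\theta)$ which are $\lambda^{-\delta}$-separated, and put
\[
a=\sum_q\chi(\lambda^\delta(x-x_q))\,e^{-i\langle x_q,\xi\rangle}\,\psi_1(\xi/\lambda),
\]
where $\psi_1\ge0$ is any fixed bump function. If $\delta\le\varrho$ we use only the point $0$. Then $|a(x,D)f|\gtrsim1$ on $G=\bigcup_qB(x_q,c'/\lambda)$. This gives \eqref{low} with the exponent $j(\alpha-(1-\Delta)\beta)$. Taking $j=n$ and $\psi_1$ supported near $e_n$ settles the case $k=0$, for the phase $\langle x,\xi\rangle+\xi_n$.

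For $1\le k<d$ write $\xi=(\xi^1,\xi^2)\in\R^{k+1}\times\R^{d-k}$, and let
\[
\varphi=\langle x,\xi\rangle+\Big(|\xi^1|^2+c\,|\xi^2|^2\,\chi_1\big(|\xi^2|^2/|\xi^1|^2\big)\Big)^{1/2},
\]
where $\chi_1\ge0$ is smooth, $\chi_1=0$ on $[0,1]$ and $\chi_1=1$ on $[2,\infty)$. For small $c$ the Hessian is uniformly positive on the vectors of $\R^{k+1}$ orthogonal to $\xi^1$. So $\varphi$ is admissible of rank at least $k$. For $|\xi^2|\le|\xi^1|$ it equals $\langle x,\xi\rangle+|\xi^1|$. Take the tensor product of the example already found for the wave phase in $\R^{k+1}$ with the example above for $j=d-k$ and $\psi_1$ supported near $0$. The exponents add up to \eqref{muk}. This completes the proof of Proposition \ref{lower}.\qed

\section{Weighted $L^p$ boundedness}

\subsection{The positive results}
\subsubsection{Low frequencies}
Write $T_{a,\varphi}=T_0+\sum_\lambda T_\lambda$, where $\lambda$ is dyadic and large, and $T_0$ has a cutoff $\chi_0(\xi)$ of compact support. As in \cite{DS}, we have $|T_0f|\lesssim Mf$. To see this, put $\phi=\varphi-\langle x,\xi\rangle$ and write the symbol of $T_0$ as $a\chi_0+a\chi_0(e^{i\phi}-1)$. The first term has a rapidly decreasing kernel. The part of the second term with $|\xi|\sim2^{-j}$ has a kernel bounded by $C2^{-j}2^{-jn}(1+2^{-j}|x-y|)^{-N}$.

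\subsubsection{Sufficiency in Theorems A and B}
Cover $\R^n$ by boundedly overlapping balls $X$, and let $X^*$ be the concentric balls of radius $C\lambda^\eps$. On $X$, the operator $\lambda^{-m}T_\lambda$ is a finite sum of operators with amplitudes in $\Sl$. By Lemma \ref{kernel}, the part of $f$ outside $X^*$ contributes $O(\lambda^{-N}Mf)$ on $X$. For the other part, H\"older's inequality, Proposition \ref{upper} and \eqref{weight} give
\begin{align*}
\int_X|T_\lambda(f1_{X^*})|^pw&\lessapprox\lambda^{p(m+\mu)}\|w\|_{L^{q_1}(X^*)}\|f\|_{L^r(X^*)}^p\\
&\le\lambda^{p(m+\mu)}\|w\|_{L^{q_1}(X^*)}\|w^{-1}\|_{L^{q_2}(X^*)}\int_{X^*}|f|^pw\\
&\lessapprox\lambda^{p(m+\mu)}\int_{X^*}|f|^pw .
\end{align*}
The balls $X^*$ have overlap $\lessapprox1$, and $M$ is bounded on $L^p_w$. Hence $T_\lambda$ has norm $\lessapprox\lambda^{m+\mu}$ on $L^p_w$. These bounds can be summed when $m<-\mu$.

Now let $r<p<s$ and $m=-\mu$. By (W2) we may replace $(\alpha,\beta)$ by $(\alpha-t,\beta+t)$, which does not change $\alpha+\beta$. It therefore suffices to check that $\mu$ strictly decreases under this replacement. For \eqref{mu1} this is clear unless $\Delta=1$ and $\alpha\le\frac12$, which is the excluded case $\varrho=0$, $\delta=1$, $r\ge2$. For \eqref{mu2} the rate of decrease is at least $n$ if $E=0$. If $E>0$ it is at least $n+\varrho-dE-2W$, and this is at least $d/2$ because $E\le\frac12$ and $W\le\varrho\le1$.\qed

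\subsubsection{Proof of Theorem C}
We may assume that $1<r\le2$. Lemma \ref{kernel}(a) and Plancherel's theorem involve only the behaviour of $a$ and $\varphi$ in $\xi$ at the given point $x$. They show that the kernel of $T_\lambda$ has $L^{r'}_y$ norm $\lessapprox\lambda^{m+\nu}$, where
\[
\nu=\tfrac n2+(n-2k\varrho_0)(\tfrac1r-\half)<n-k\varrho_0 .
\]
Moreover the kernel is $O(\lambda^{-N}\langle x-y\rangle^{-N})$ for $|x-y|\ge C\lambda^\eps$. Hence $|T_\lambda f|\lessapprox\lambda^{m+\nu}M_rf$, and $m+\nu<0$. Summation gives the pointwise bound. If $w\in A_p$, then $w\in A_{p/r}$ for some $r\in(1,p)$, and (W1) applies.\qed

\subsection{The negative results}
\subsubsection{The case $m>-\mu$}
Let $\lambda_j=2^{10j}$ with $j$ large, and let $a_j,f_j,F_j,G_j$ be given by Proposition \ref{lower} for $\lambda=\lambda_j$. Then $a=\sum_j\lambda_j^ma_j$ belongs to $S^m_{\varrho,\delta}$. For $0<t<1$ define
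\[
u_1=1+\Big(M\sum_j\frac{1_{G_j}}{j^2|G_j|}\Big)^t,\qquad u_2=1+\Big(M\sum_j\frac{1_{F_j}}{j^2|F_j|}\Big)^t,\qquad w=u_1^{1-p\beta}u_2^{1-p\alpha}.
\]
By (W3), $w\in A_{p/r}\cap RH_{(s/p)'}$. Since $X$ and $Y$ are at positive distance, $u_1$ is bounded on $Y$ and $u_2$ is bounded on $X$. Therefore, almost everywhere,
\[
w\lesssim(j^2|F_j|)^{t(p\alpha-1)}\ \text{ on }F_j,\qquad w\gtrsim(j^2|G_j|)^{-t(1-p\beta)}\ \text{ on }G_j .
\]
As $|F_j|,|G_j|\ge\lambda_j^{-C}$, it follows that for every function $u$
\[
\|f_j\|_{L^p_w}\lessapprox\lambda_j^{C(1-t)}|F_j|^\alpha,\qquad\int_{G_j}|u|\lessapprox\lambda_j^{C(1-t)}|G_j|^{1-\beta}\|u\|_{L^p_w}.
\]

Suppose that $T_{a,\varphi}$ is bounded on $L^p_w$. For a suitable annular cutoff $\psi_2$ we have $\lambda_j^mT_{a_j}=T_{a,\varphi}\psi_2(D/\lambda_j)$, and $|\psi_2(D/\lambda_j)f|\lesssim Mf$. So the operators $\lambda_j^mT_{a_j}$ are uniformly bounded on $L^p_w$. By \eqref{low},
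\[
\lambda_j^{m+\mu}\lessapprox\lambda_j^{2C(1-t)}.
\]
This is false if $m+\mu>0$, once $\eps$ and $1-t$ have been chosen small enough.\qed

\subsubsection{The exceptional endpoint}
Let $\varrho=0$, $\delta=1$ and $2\le r<p$, so that $\mu=n/2$. We show that boundedness fails for $m=-n/2$ and $w=1$, by a construction of the type introduced by Ching \cite{Chi}. Let $u\ne0$ be a Schwartz function with $\widehat u$ supported in $B(0,\frac14)$. Let $\chi$ be supported in $B(0,\frac12)$ and equal to $1$ on $B(0,\frac14)$. With signs $\epsilon_l$, $l\in\Z^n\setminus0$, put
\begin{align*}
a(x,\xi)&=e^{-i(\varphi(x,\xi)-\langle x,\xi\rangle)}\sum_{l\ne0}\epsilon_l|l|^{-n/2}e^{-i\langle x,l\rangle}\chi(\xi-l),\\
f_J(x)&=u(x)\sum_{0<|l|\le J}\epsilon_l|l|^{-n/2}e^{i\langle x,l\rangle}.
\end{align*}
Then $a\in S^{-n/2}_{0,1}$ and
\[
T_{a,\varphi}f_J=(2\pi)^nu\sum_{0<|l|\le J}|l|^{-n},
\]
which has $L^p$ norm $\sim\log J$. Khintchine's inequality gives $\Ex\|f_J\|_p\lesssim(\log J)^{1/2}$. By Fatou's lemma there is one choice of signs for which $\|f_J\|_p=O((\log J)^{1/2})$ along a subsequence. So $T_{a,\varphi}$ is unbounded on $L^p$.

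Since $S^m_{\varrho,1}\subset L^\infty S^m_\varrho$, all the negative results also hold for the rough class. This completes the proofs of Theorems A and B.\qed

\end{document}
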